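\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Lm}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[theo]{Remark}

\begin{document}

\title{\textbf{A short proof of the classification of boundary conditions for 1D nonconvex Hamilton-Jacobi equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Guerand on evolution Hamilton-Jacobi equations in $[0,+\infty)$ with a nonconvex Hamiltonian. The first is the classification of nonlinear boundary conditions by set limiters. We read the set limiter off the affine solutions, and we obtain the flux-limited condition by adding an exponential boundary layer to the test function. Critical slopes, weak continuity, reduced sets of test functions and relaxation operators are not needed. The second is the comparison principle, for coercive and noncoercive Hamiltonians, which we derive from one explicit test function.
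\end{abstract}

\section{Introduction}

\subsection{Hamilton-Jacobi equation and flux-limited solutions}

For $T>0$, we consider the problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
u_t+H(u_x)=0 & \mbox{in } (0,T)\times(0,+\infty),\\
u_t+F(u_x)=0 & \mbox{on } (0,T)\times\{0\},
\end{array}\right.
\end{equation}
where $H,F:\R\to\R$ are continuous and $F$ is non-increasing. A \emph{relaxed} viscosity solution may satisfy either of the two equations at $x=0$, while a \emph{flux-limited} one must satisfy the second. Guerand \cite{G} showed that, for coercive $H$, the relaxed solutions are flux-limited solutions for another boundary function. That function is obtained by flattening the graph of $H$ around the points of a set $A_F$, the set limiter. Our aim is to prove this as directly as possible.

\medskip
\textbf{Comparison with known results.}
The classification is due to Imbert and Monneau \cite{IM} for quasi-convex Hamiltonians. Effective boundary conditions for conservation laws were described by Andreianov and Sbihi \cite{AS}. The nonconvex proof in \cite{G} follows the plan of \cite{IM}: sub-solutions are weakly continuous at the boundary, test functions have critical slopes, and so it suffices to test with slopes in the set limiter. A separate case analysis shows that $A_F$ is a set limiter.

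The closest later work is by Forcadel, Imbert and Monneau \cite{FIM1}. They express the effective boundary function through the operators
\[
\underline RF(p)=\sup_{q\ge p}\min(F,H)(q),\qquad \overline RF(p)=\inf_{q\le p}\max(F,H)(q),
\]
and also through Godunov's flux. Their proof develops the properties of these operators and of the associated characteristic points, and still goes through weak continuity, critical slopes and a reduction of the test functions. A further argument identifies their formula with Guerand's. Their results hold in any dimension and were extended to junctions in \cite{FM}; we do not treat these settings.

For nonlinear Neumann conditions with a strictly monotone boundary function, comparison principles go back to Barles and Lions \cite{BL}; see also \cite{B,BIM}. Guerand allows flat parts by building a test function that couples time and space from the solution of an ODE. She attributes the idea of the coupling to Monneau (see also \cite{FIbM}). Blow-up proofs for coercive Hamiltonians are given in \cite{LS,FIM2}.

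\medskip
\textbf{Contributions of the paper.}
The theorems are those of \cite{G}, under the same hypotheses. Our contribution is their proofs, which use no outside result. The classification rests on two observations.
\begin{enumerate}
\item Adding $\eps(p-q)e^{-x/\eps}$ to a test function changes its slope at the boundary from $p$ to $q$, and creates only intermediate slopes inside the domain. The definition of relaxed solutions then gives the one inequality that we need (Lemma \ref{layer}).
\item Let $K$ be the set of slopes of the affine relaxed solutions. Every slope outside $K$ lies in the flat part attached to a point of $K$ (Lemma \ref{lemK}). This identifies $A_F$, shows that it is a set limiter, and tells us how to choose $q$.
\end{enumerate}
For the comparison principle, we note that the differential inequalities required of the test function in \cite{G} are only needed up to a small error and for bounded times. An explicit formula then suffices (Lemma \ref{coupling}).

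\medskip
\textbf{Comments.}
Several ingredients have a history. The boundary layer is a corrector in the spirit of Evans' perturbed test functions \cite{E}. The inequality it gives can also be reached through critical slopes, and it involves the Godunov flux whose role was found in \cite{FIM1}. The set $K$ is the analogue of a germ in the sense of \cite{AKR}. It can be written $\{\underline RF\le H\le\overline RF\}$, and affine solutions are also used in \cite{G,FIM1}. In Section 4, the shape of the test function and the modification of $F$ at large slopes are adapted from \cite{G}. Solving the boundary condition for the normal slope and mollifying is a classical device for Neumann problems \cite{B,BIM}.

\subsection{Main theorems}

We call $H$ \emph{coercive} if $H(p)\to+\infty$ as $|p|\to+\infty$, and $F$ \emph{semi-coercive} if $F(p)\to+\infty$ as $p\to-\infty$. Solutions are defined in Section 2. Set limiters, the function $F_A$ and the set $A_F$ are defined in Section 3.1, as in \cite{G}.

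\begin{theo}[Classification of boundary conditions]\label{main}
Let $H$ be continuous and coercive, and let $F$ be continuous, non-increasing and semi-coercive. Then the following hold.
\begin{enumerate}[label=\roman*)]
\item The set $A_F$ is a set limiter.
\item A function is a relaxed sub-solution (resp.\ super-solution) of \eqref{HJ} if and only if it is a flux-limited sub-solution (resp.\ super-solution) for the boundary function $F_{A_F}$.
\item If $B$ is a set limiter and every relaxed solution of \eqref{HJ} is a flux-limited solution for $F_B$, then $B=A_F$.
\end{enumerate}
\end{theo}

\begin{theo}[Comparison principles]\label{comp}
Let $H$ be continuous, let $F$ be continuous, non-increasing and semi-coercive, and let $u_0$ be uniformly continuous on $[0,+\infty)$. Suppose that
\begin{enumerate}
\item $F(p)\to-\infty$ as $p\to+\infty$, or
\item $H$ is coercive.
\end{enumerate}
Let $u$ be a relaxed sub-solution and $v$ a relaxed super-solution of \eqref{HJ} with initial datum $u_0$. If $u\le C_T(1+x)$ and $v\ge-C_T(1+x)$ in $(0,T)\times[0,+\infty)$ for some $C_T>0$, then $u\le v$ in $[0,T)\times[0,+\infty)$.
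\end{theo}

\section{Viscosity solutions}

\subsection{Relaxed and flux-limited solutions}

We write $Q=(0,T)\times[0,+\infty)$, $F\wedge H=\min(F,H)$ and $F\vee H=\max(F,H)$. Sub- and super-solutions are locally bounded, and $u^*$, $u_*$ are the upper and lower semi-continuous envelopes of $u$. A function $\phi\in C^1(Q)$ \emph{touches $u$ from above} (resp.\ \emph{below}) at a point if $u-\phi$ has a local maximum (resp.\ minimum) there, relative to $Q$.

\begin{defin}[Relaxed and flux-limited solutions]
The function $u$ is a \emph{relaxed sub-solution} of \eqref{HJ} if, at every point $(t,x)\in Q$ where some $\phi$ touches $u^*$ from above,
\[
\phi_t+H(\phi_x)\le0\ \mbox{ if } x>0,\qquad \phi_t+(F\wedge H)(\phi_x)\le 0\ \mbox{ if } x=0.
\]
It is a \emph{relaxed super-solution} if, at every point where some $\phi$ touches $u_*$ from below,
\[
\phi_t+H(\phi_x)\ge0\ \mbox{ if } x>0,\qquad \phi_t+(F\vee H)(\phi_x)\ge 0\ \mbox{ if } x=0.
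\]
\emph{Flux-limited} sub- and super-solutions for a boundary function $G$ are defined by putting $G$ in place of $F\wedge H$ and $F\vee H$. A solution is both a sub- and a super-solution. The initial datum $u_0$ is imposed by $u^*(0,\cdot)\le u_0$ for sub-solutions and $u_*(0,\cdot)\ge u_0$ for super-solutions.
\end{defin}

\subsection{Changing the slope at the boundary}

The next lemma uses only the continuity of $H$ and $F$.

\begin{Lm}[Boundary layer]\label{layer}
Let $\phi\in C^1(Q)$ and $t_0\in(0,T)$, and set $\lambda=-\phi_t(t_0,0)$ and $p=\phi_x(t_0,0)$.
\begin{enumerate}[label=\roman*)]
\item If $u$ is a relaxed sub-solution and $\phi$ touches $u^*$ from above at $(t_0,0)$, then
\[
\lambda\ge\min\Big(F(q),\ \min_{[q,p]}H\Big)\quad\mbox{for all } q\le p.
\]
\item If $u$ is a relaxed super-solution and $\phi$ touches $u_*$ from below at $(t_0,0)$, then
\[
\lambda\le\max\Big(F(q),\ \max_{[p,q]}H\Big)\quad\mbox{for all } q\ge p.
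\]
\end{enumerate}
\end{Lm}

\begin{proof}
We prove i). After adding $(t-t_0)^2+x^2$ to $\phi$, the point $(t_0,0)$ is the only maximum point of $u^*-\phi$ on some compact neighbourhood $N$ of it in $Q$. The functions
\[
\phi^\eps(t,x)=\phi(t,x)+\eps(p-q)e^{-x/\eps}
\]
converge uniformly to $\phi$ as $\eps\to0$. Hence maximum points $(t_\eps,x_\eps)$ of $u^*-\phi^\eps$ on $N$ tend to $(t_0,0)$, and $\phi^\eps$ touches $u^*$ from above at $(t_\eps,x_\eps)$ for small $\eps$. At this point,
\[
\phi^\eps_t=-\lambda+o(1),\qquad \phi^\eps_x=p_\eps+o(1),\qquad\mbox{where } p_\eps=p-(p-q)e^{-x_\eps/\eps}\in[q,p].
\]
Moreover $p_\eps=q$ if $x_\eps=0$. The sub-solution inequality therefore gives $H(p_\eps)\le\lambda+o(1)$ or $F(q)\le\lambda+o(1)$, and we let $\eps\to0$.

For ii), subtract $(t-t_0)^2+x^2$ and use minimum points of $u_*-\phi^\eps$, with the same formula for $\phi^\eps$.
\end{proof}

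\section{Classification of boundary conditions}

Throughout this section, $H$ and $F$ satisfy the hypotheses of Theorem \ref{main}.

\subsection{Set limiters and limited flux functions}

For $p\in\R$, let
\[
p^-=\sup\{q<p:\ H(q)\ge H(p)\},\qquad p^+=\inf\{q>p:\ H(q)\le H(p)\},
\]
with $\inf\emptyset=+\infty$, and let $I_p$ be the open interval $(p^-,p^+)$. By coercivity, $p^-$ is finite. The definitions and the continuity of $H$ give
\begin{equation}\label{pm}
H<H(p)\mbox{ on }(p^-,p),\qquad H>H(p)\mbox{ on }(p,p^+),\qquad H(p^\pm)=H(p)\mbox{ if }p^\pm\in\R.
\end{equation}

\begin{Lm}\label{disj}
If $p<q$ and $H(p)\ge H(q)$, then $p^+\le q^-$.
\end{Lm}

\begin{proof}
By definition, $p^+\le q$ and $p\le q^-$. A point $r$ with $q^-<r<p^+$ would thus lie in both $(p,p^+)$ and $(q^-,q)$, and \eqref{pm} would give $H(p)<H(r)<H(q)$.
\end{proof}

\begin{defin}[Set limiter $A$ and function $F_A$]
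A set $A\subset\R$ is a \emph{set limiter} if
\begin{enumerate}[label=\emph{(L\arabic*)},leftmargin=3em]
\item $a^-<a^+$ for all $a\in A$;
\item the restriction of $H$ to $A$ is non-increasing;
\item every nonempty interval of the form $(p^-,p)$ or $(p,p^+)$ meets $I_a$ for some $a\in A$.
\end{enumerate}
We then set $F_A(p)=H(a)$ if $a^-\le p\le a^+$ for some $a\in A$, and $F_A(p)=H(p)$ otherwise.
\end{defin}

The function $F_A$ is well defined. Indeed, if $a<b$ are in $A$, then $a^+\le b^-$ by Lemma \ref{disj}, and in case of equality $H(a)=H(b)$ by \eqref{pm}.

\begin{defin}[The set $A_F$]
A point $p$ belongs to $A_F$ if it satisfies at least one of the following conditions.
\begin{enumerate}[leftmargin=3em]
\item[$(A^-)$] $p^-<p$, $F(p)\ge H(p)$, and $H(q)\le H(p)$ for every $q$ such that $F(q)\ge H(q)$ and $I_q$ meets $(p^-,p)$.
\item[$(A^+)$] $p<p^+$, $F(p)\le H(p)$, and $H(q)\ge H(p)$ for every $q$ such that $F(q)\le H(q)$ and $I_q$ meets $(p,p^+)$.
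\end{enumerate}
\end{defin}

\subsection{Affine solutions}

Let $K$ be the set of $a\in\R$ such that
\begin{align}
(F\wedge H)(q)&\le H(a)\quad\mbox{for all } q\ge a,\tag{K1}\label{K1}\\
(F\vee H)(q)&\ge H(a)\quad\mbox{for all } q\le a.\tag{K2}\label{K2}
\end{align}
At a boundary point, the derivatives of the test functions touching
\[
u_a(t,x)=ax-H(a)t
\]
from above (resp.\ below) are the pairs $(-H(a),q)$ with $q\ge a$ (resp.\ $q\le a$). So $u_a$ is a relaxed solution if and only if $a\in K$. Since $F$ is non-increasing, we also have
\begin{equation}\label{auto}
F(a)\le H(a)\ \Longrightarrow\ \mbox{\eqref{K1}},\qquad F(a)\ge H(a)\ \Longrightarrow\ \mbox{\eqref{K2}}.
\end{equation}

\begin{Lm}[Structure of $K$]\label{lemK}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item The restriction of $H$ to $K$ is non-increasing.
\item Let $a\in K$. If $a^-<a$, then $F(a)\ge H(a)$. If $a<a^+$, then $F(a)\le H(a)$.
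\item If \eqref{K1} fails at $p$, then $a^-<p<a$ for some $a\in K$. If \eqref{K2} fails at $p$, then $a<p<a^+$ for some $a\in K$.
\end{enumerate}
\end{Lm}

\begin{proof}
a) Suppose that $a<b$ are in $K$ and $H(a)<H(b)$. Pick $r\in(a,b)$ with $H(a)<H(r)<H(b)$. Then \eqref{K1} at $a$ gives $F(r)\le H(a)$, while \eqref{K2} at $b$ gives $F(r)\ge H(b)$. This is impossible.

b) On $(a^-,a)$ we have $H<H(a)$, hence $F\ge H(a)$ by \eqref{K2}. On $(a,a^+)$ we have $H>H(a)$, hence $F\le H(a)$ by \eqref{K1}. We conclude by continuity of $F$.

c) Suppose that \eqref{K1} fails at $p$. For large slopes, $F\wedge H$ equals $F$ and is non-increasing. So it attains its maximum $\mu$ over $[p,+\infty)$ at some point $r$, and $H(p)<\mu\le H(r)$. Let $a$ be the first point of $(p,r]$ where $H=\mu$. Then $H<H(a)$ on $[p,a)$, so $a^-<p<a$. The point $a$ satisfies \eqref{K1} by definition of $\mu$. It satisfies \eqref{K2} by \eqref{auto}, because $F(a)\ge F(r)\ge\mu=H(a)$.

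Suppose that \eqref{K2} fails at $p$. By coercivity, $F\vee H$ attains its minimum $\mu$ over $(-\infty,p]$ at some point $r$, and $H(r)\le\mu<H(p)$. Let $a$ be the last point of $[r,p)$ where $H=\mu$. Then $a<p<a^+$, the definition of $\mu$ gives \eqref{K2}, and $F(a)\le F(r)\le H(a)$ gives \eqref{K1}.
\end{proof}

\begin{prop}[Description of $A_F$]\label{AF}
We have $A_F=\{a\in K:\ a^-<a^+\}$, and this set is a set limiter. Moreover,
\begin{equation}\label{proj}
\mbox{for every $p\in\R$ there is $a\in K$ with } a^-\le p\le a^+ \mbox{ and } F_{A_F}(p)=H(a).
\end{equation}
\end{prop}

\begin{proof}
Put $A=\{a\in K:\ a^-<a^+\}$. By Lemma \ref{lemK} c), the intervals $I_a$ with $a\in A$ cover $\R\setminus K$.

\textbf{Step 1: $A$ is a set limiter.} Condition (L1) is clear and (L2) is Lemma \ref{lemK} a). By \eqref{pm} and continuity at $p$, the function $H$ cannot be non-increasing on a nonempty interval $(p^-,p)$ or $(p,p^+)$. Such an interval therefore contains a point outside $K$, which proves (L3). Property \eqref{proj} holds for $F_A$, since a point $p$ lying in no $[a^-,a^+]$ with $a\in A$ belongs to $K$, and we can then take $a=p$.

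\textbf{Step 2: $A\subset A_F$.} Let $a\in K$ with $a^-<a$. Then $F(a)\ge H(a)$ by Lemma \ref{lemK} b). If $F(q)\ge H(q)>H(a)$, then \eqref{K1} forces $q<a$, so $q^+\le a^-$ by Lemma \ref{disj}, and $I_q$ misses $(a^-,a)$. Thus $(A^-)$ holds.

If $a\in K$ and $a<a^+$, then likewise $F(a)\le H(a)$, and $F(q)\le H(q)<H(a)$ forces $q>a$ and $a^+\le q^-$. Thus $(A^+)$ holds.

\textbf{Step 3: $A_F\subset A$.} Let $p$ satisfy $(A^-)$. It satisfies \eqref{K2} by \eqref{auto}. If \eqref{K1} failed, we would have $a^-<p<a$ for some $a\in K$. Then $I_a$ would meet $(p^-,p)$, and $F(a)\ge H(a)>H(p)$ by Lemma \ref{lemK} b) and \eqref{pm}. This contradicts $(A^-)$, so $p\in A$.

If $p$ satisfies $(A^+)$, then \eqref{K1} holds. A failure of \eqref{K2} would give $a<p<a^+$ with $F(a)\le H(a)<H(p)$, contradicting $(A^+)$.
\end{proof}

\subsection{Proof of the classification result}

\begin{proof}[Proof of Theorem \ref{main}]
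Assertion i) is contained in Proposition \ref{AF}. In ii), only boundary points need to be considered. Let $\phi$ be a test function at $(t_0,0)$, with $\lambda=-\phi_t(t_0,0)$ and $p=\phi_x(t_0,0)$. Take $a\in K$ as in \eqref{proj}, so that $F_{A_F}(p)=H(a)$.

\medskip
\textbf{Step 1: relaxed sub-solutions are flux-limited.} Suppose that $\phi$ touches $u^*$ from above. We must show that $\lambda\ge H(a)$. If $p<a$, then $\phi+(a-p)x$ also touches $u^*$ from above, with the same $\lambda$. So we may assume $a\le p\le a^+$, and then $H\ge H(a)$ on $[a,p]$.

By semi-coercivity, there is a largest $q\le a$ with $F(q)\ge H(a)$. On $(q,a]$ we have $F<H(a)$, hence $H\ge H(a)$ by \eqref{K2}. By continuity, $H\ge H(a)$ on all of $[q,p]$. Lemma \ref{layer} i) gives $\lambda\ge H(a)$.

\medskip
\textbf{Step 2: relaxed super-solutions are flux-limited.} Suppose that $\phi$ touches $u_*$ from below. Replacing $\phi$ by $\phi-(p-a)x$ if $p>a$, we may assume $a^-\le p\le a$, and then $H\le H(a)$ on $[p,a]$.

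By \eqref{K1} and coercivity, $F\le H(a)$ for large slopes. Let $q\ge a$ be the smallest point with $F(q)\le H(a)$. On $[a,q)$ we have $F>H(a)$, hence $H\le H(a)$ by \eqref{K1}. So $H\le H(a)$ on $[p,q]$, and Lemma \ref{layer} ii) gives $\lambda\le H(a)$.

\medskip
\textbf{Step 3: the converse.} If $a^-\le p\le a$, then $H(p)\le H(a)\le(F\vee H)(p)$ by \eqref{pm} and \eqref{K2}. If $a\le p\le a^+$, then $(F\wedge H)(p)\le H(a)\le H(p)$ by \eqref{K1} and \eqref{pm}. Hence $F\wedge H\le F_{A_F}\le F\vee H$, and the flux-limited inequalities imply the relaxed ones. This proves ii).

\medskip
\textbf{Step 4: uniqueness.} Let $B$ be as in iii), and let $a\in A_F$ and $b\in B$ be distinct. Since $a\in K$, the function $u_a$ is a relaxed solution, hence a flux-limited solution for $F_B$. We test it at the boundary with $bx-H(a)t$ and use $F_B(b)=H(b)$. This gives $H(b)\le H(a)$ if $b>a$, and $H(b)\ge H(a)$ if $b<a$. In both cases $I_a\cap I_b=\emptyset$ by Lemma \ref{disj}.

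On the other hand, by (L1) and (L3), every $I_a$ with $a\in A_F$ meets some $I_b$ with $b\in B$, and conversely. Therefore $A_F=B$.
\end{proof}

\begin{Rmk}
We did not need to know that $F_{A_F}$ is non-increasing and continuous, but this follows at once. Let $p<q$, and let $a,b\in K$ be associated with them by \eqref{proj}. If $H(a)<H(b)$, Lemmas \ref{lemK} a) and \ref{disj} give $q\le b^+\le a^-\le p$, which is absurd. If $H(a)>H(b)$, they give $p\le a^+\le b^-\le q$. So $F_{A_F}(p)-F_{A_F}(q)$ lies between $0$ and the oscillation of $H$ on $[p,q]$.
\end{Rmk}

\section{Comparison principles}

This section is independent of Section 3. We work under the hypotheses of Theorem \ref{comp}, and we replace $u$ and $v$ by $u^*$ and $v_*$.

\subsection{Simplification of the theorem}

Case 2 reduces to case 1. Indeed, if $H$ is coercive, then $F\le H$ on some interval $[p_0,+\infty)$. The function $\tilde F(p)=F(p)-\max(p-p_0,0)$ satisfies the hypotheses of case 1, and
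\[
\tilde F\wedge H\le F\wedge H,\qquad \tilde F\vee H=F\vee H.
\]
So $u$ and $v$ remain a relaxed sub-solution and a relaxed super-solution for $\tilde F$. From now on, $F$ maps $\R$ onto $\R$.

\subsection{A test function coupling time and space}

\begin{Lm}[Test function]\label{coupling}
For all $k,\eta>0$, there is a smooth function $\varphi:\R^2\to\R$ with $\varphi(0,0)=0$ such that, for $|\tau|\le T$ and $z\in\R$,
\begin{gather}
\varphi(\tau,z)\ge k(\tau^2+z^2)-\eta,\label{growth}\\
\varphi_\tau+F(\varphi_z)>-\eta\ \mbox{ if } z\le0,\qquad \varphi_\tau+F(\varphi_z)<\eta\ \mbox{ if } z\ge0.\label{sign}
\end{gather}
\end{Lm}

\begin{proof}
For each $\tau\in\R$, choose $h(\tau)$ with $F(h(\tau))=-2k\tau$. The function $h$ is increasing. Let $E$ be its convolution with a smooth probability density supported in $[-r,r]$, where $r=\eta/(4k)$. Then $h(\tau-r)\le E(\tau)\le h(\tau+r)$, so $|2k\tau+F(E(\tau))|\le\eta/2$.

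Let $R>0$ bound $|E|$ and $|E'|$ on $[-T,T]$. Take $\eps>0$ with $\eps R<\eta/2$ and $R/(2\eps)\ge k$, and set
\[
\varphi(\tau,z)=k\tau^2+\frac{Rz^2}{2\eps}+\eps E(\tau)\sin\frac z\eps .
\]
Then \eqref{growth} holds, and $|\varphi_\tau+F(E(\tau))|<\eta$. Since $0\le1-\cos s\le|s|$, the difference
\[
\varphi_z-E(\tau)=\frac{Rz}{\eps}-E(\tau)\Big(1-\cos\frac z\eps\Big)
\]
is nonnegative for $z\ge0$ and nonpositive for $z\le0$. The monotonicity of $F$ gives \eqref{sign}.
\end{proof}

\subsection{Proof of the comparison principle}

We start with a standard barrier estimate.

\begin{Lm}[A priori control]\label{barrier}
For every $m>0$ there is $C>0$ such that, for all $t,s\in[0,T)$ and $x,y\ge0$,
\[
u(t,x)-v(s,y)\le m+C(t+s+|x-y|).
\]
\end{Lm}

\begin{proof}
Let $\gamma=m/4$. By uniform continuity, there is $L>C_T$ with $|u_0(x)-u_0(y)|\le\gamma+L|x-y|$ for all $x,y\ge0$. Let $C=L+\max_{[-L,L]}(|H|+|F|)$. For fixed $y\ge0$ and $\sigma>0$, set
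\[
w(t,x)=\gamma+\sqrt{\gamma^2+L^2(x-y)^2}+Ct+\frac{\sigma}{T-t}.
\]
Since $w_t>C$ and $|w_x|\le L$, the function $w$ cannot touch $u$ from above at any point of $Q$. Now $u-u_0(y)-w$ is upper semi-continuous, is nonpositive at $t=0$, and tends to $-\infty$ in $Q$ as $t\to T$ or $x\to+\infty$. If it were positive somewhere, it would have a maximum in $Q$. Hence $u\le u_0(y)+w$, and in the same way $v\ge u_0(y)-w$. Letting $\sigma\to0$, we obtain
\[
u(t,x)\le u_0(y)+2\gamma+L|x-y|+Ct,\qquad v(s,y)\ge u_0(y)-2\gamma-Cs.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Suppose that $u(t_0,x_0)-v(t_0,x_0)=4m>0$ at some point.

\medskip
\textbf{Step 1: penalization.} Choose $\eta\in(0,m]$ so small that $\theta(t)=\eta T^2/(T-t)$ satisfies $2\theta(t_0)<m$. Note that $\theta'\ge\eta$ on $[0,T)$. Take $C$ from Lemma \ref{barrier}, and $k$ so large that
\[
k(\tau^2+z^2)\ge C(|\tau|+|z|)+z^2-m\quad\mbox{on }\R^2.
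\]
Take $\varphi$ from Lemma \ref{coupling}. For $\alpha>0$, $t,s\in[0,T)$ and $x,y\ge0$, set
\[
\Phi(t,x,s,y)=u(t,x)-v(s,y)-\varphi(t-s,x-y)-\theta(t)-\theta(s)-\alpha x^2.
\]
For small $\alpha$ we have $\Phi(t_0,x_0,t_0,x_0)>3m$. By Lemma \ref{barrier}, \eqref{growth} and the identity $t+s=|t-s|+2\min(t,s)$,
\[
\Phi\le3m+2C\min(t,s)-(x-y)^2-\theta(t)-\theta(s)-\alpha x^2.
\]
So the upper semi-continuous function $\Phi$ attains its maximum, at a point $(t,x,s,y)$ such that
\begin{equation}\label{bounds}
t,s>0,\qquad (x-y)^2\le2CT,\qquad \alpha x^2\le2CT.
\end{equation}

\textbf{Step 2: viscosity inequalities.} The derivatives of $\varphi$ are now evaluated at $(t-s,x-y)$. If $x=0$, then $x-y\le0$, and \eqref{sign} gives $\theta'(t)+\varphi_\tau+F(\varphi_z)>0$. The sub-solution inequality must therefore hold with $H$, as it does when $x>0$:
\[
\eta+\varphi_\tau+H(\varphi_z+2\alpha x)\le0.
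\]
If $y=0$, then $x-y\ge0$, and \eqref{sign} gives $-\theta'(s)+\varphi_\tau+F(\varphi_z)<0$. So the super-solution inequality also holds with $H$ in all cases:
\[
-\eta+\varphi_\tau+H(\varphi_z)\ge0.
\]
Subtracting, we get $2\eta\le H(\varphi_z)-H(\varphi_z+2\alpha x)$. By \eqref{bounds}, $\varphi_z$ stays bounded and $\alpha x\to0$ as $\alpha\to0$. This contradicts the uniform continuity of $H$ on bounded sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKR} B. Andreianov, K. H. Karlsen and N. H. Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 27--86.

\bibitem{AS} B. Andreianov and K. Sbihi. Well-posedness of general boundary-value problems for scalar conservation laws. \emph{Trans. Amer. Math. Soc.} 367 (2015), 3763--3806.

\bibitem{B} G. Barles. Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications. \emph{J. Differential Equations} 154 (1999), 191--224.

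\bibitem{BIM} G. Barles, H. Ishii and H. Mitake. On the large time behavior of solutions of Hamilton-Jacobi equations associated with nonlinear boundary conditions. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 515--558.

\bibitem{BL} G. Barles and P.-L. Lions. Fully nonlinear Neumann type boundary conditions for first-order Hamilton-Jacobi equations. \emph{Nonlinear Anal.} 16 (1991), 143--153.

\bibitem{E} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{FIbM} A. Z. Fino, H. Ibrahim and R. Monneau. The Peierls-Nabarro model as a limit of a Frenkel-Kontorova model. \emph{J. Differential Equations} 252 (2012), 258--293.

\bibitem{FIM1} N. Forcadel, C. Imbert and R. Monneau. Nonconvex coercive Hamilton-Jacobi equations: Guerand's relaxation revisited. \emph{Pure Appl. Anal.} 6 (2024), 1055--1089. arXiv:2309.08224.

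\bibitem{FIM2} N. Forcadel, C. Imbert and R. Monneau. Coercive Hamilton-Jacobi equations in domains: the twin blow-ups method. \emph{C. R. Math.} 362 (2024). arXiv:2310.13467.

\bibitem{FM} N. Forcadel and R. Monneau. Beyond uniqueness: relaxation calculus of junction conditions for coercive Hamilton-Jacobi equations. arXiv:2502.03840 (2025).

\bibitem{G} J. Guerand. Classification of nonlinear boundary conditions for 1D nonconvex Hamilton-Jacobi equations. arXiv:1609.08867 (2016). Published version: \emph{J. Differential Equations} 263 (2017), 2812--2850.

\bibitem{IM} C. Imbert and R. Monneau. Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.

\bibitem{LS} P.-L. Lions and P. Souganidis. Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions. \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 28 (2017), 807--816.

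\end{thebibliography}

\end{document}
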